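\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\G}{\mathbb G}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSA}{\mathrm{MSA}}
\newcommand{\NN}{\mathrm{NN}}
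\newcommand{\dto}{\xrightarrow{d}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title{Berry--Esseen bounds for randomly weighted complexes\\ and fluctuations of their homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a normal approximation bound for statistics of randomly weighted $d$-complexes on $n$ vertices that sharpens the bound of Kanazawa, Trinh and Yogeshwaran. For local statistics the rate improves from $n^{-1/12}$ to the optimal $n^{-d/2}$. The bound also covers the global statistics that they left open. Over any field, the weight of the minimal spanning acycle satisfies a CLT with rate $n^{-d/2}$ and explicit variance. For $d\ge2$, the $(d-1)$st Betti number of the Linial--Meshulam complex with $np\to t>0$ satisfies a CLT if and only if $np$ stays outside a critical window of width $n^{-d/2}$. We identify the non-Gaussian limit inside this window. The proof also shows that the threshold for top homology is the same over all fields, as Linial and Peled conjectured.
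\end{abstract}

\section{Introduction}

This article studies fluctuations of statistics of random simplicial complexes with random weights. Kanazawa, Trinh and Yogeshwaran \cite{KTY}, building on Cao's work on graphs \cite{Cao}, proved a general normal approximation bound for such statistics. It gives the rate $n^{-1/12}$ for local statistics. They left open whether Betti numbers, persistent Betti numbers and the weight of the minimal spanning acycle obey a central limit theorem (CLT). For these, laws of large numbers are known in characteristic zero \cite{LP,HK19,Me,HK26}. We prove a sharper and more flexible bound and use it to answer these questions over every field. We describe the answers first and the general bound afterwards.

Fix $d\ge1$ and a coefficient field $\F$, and put $N=\binom nd$. Give the $d$-simplices $\tau$ on $[n]$ independent exponential weights $w_\tau$ of mean $n$. Let $Y_t$ consist of the complete $(d-1)$-skeleton and all $\tau$ with $w_\tau\le t$. This is the Linial--Meshulam complex with $p=1-e^{-t/n}$. Let $\MSA_n$ be the least total weight of a spanning acycle, that is, of a maximal set of $d$-simplices with linearly independent boundaries. Let $\NN_n=\sum_\sg\min_{\tau\supset\sg}w_\tau$, summed over the $(d-1)$-simplices, be the total nearest face-weight. Define
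\[
I(a)=a+(1-a)\log(1-a),\qquad c_d=\inf_{0<a\le1}\frac{(d+1)I(a)}{a^{d+1}}.
\]
Let $\bar a_t$ be the largest solution in $[0,1]$ of $a=1-e^{-ta^d}$, put $a_t=\bar a_t\1\{t\ge c_d\}$, and set
\[
\Sigma(s,t)=\Sigma(t,s)=\frac s{d+1}(1-a_t^{d+1})-(1-a_t)(sa_s^d-a_s),\qquad s\le t.
\]
We write $d_K(F)$ for the Kolmogorov distance between the law of $(F-\E F)/\sqrt{\var F}$ and the standard normal law.

\begin{thm}\label{t:msa}
The function $\Sigma$ has a finite positive integral over $(0,\infty)^2$, and
\[
\var(\MSA_n)\sim N\iint\Sigma(s,t)\,ds\,dt,\qquad d_K(\MSA_n)\le Cn^{-d/2},\qquad d_K(\NN_n)\le Cn^{-d/2},
\]
where $C$ depends only on $d$.
\end{thm}

The CLT for $\NN_n$, without a rate, is \cite[Theorem 1.1]{KTY}. For $d=1$ the CLT for $\MSA_n$ is due to Janson \cite{Ja}, and we know of no earlier rate even in that case.

\begin{thm}\label{t:betti}
On $t\in(0,\infty)\setminus\{c_d\}$, the finite-dimensional distributions of
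$N^{-1/2}(\beta_{d-1}(Y_t)-\E\beta_{d-1}(Y_t))$
converge to those of a centered Gaussian process with covariance $\Sigma$, and $\Sigma(t,t)>0$. The same holds for $\beta_d(Y_t)$ on $t>c_d$, with the covariance in \eqref{e:covbb}.
\end{thm}

In this filtration, the persistent Betti numbers of $Y_s\subset Y_t$ in degrees $d-1$ and $d$ are $\beta_{d-1}(Y_t)$ and $\beta_d(Y_s)$, so the theorem covers them too.

Near $c_d$ the CLT can fail. A \emph{circuit} is a minimal set of $d$-simplices with linearly dependent boundaries. Call it \emph{trivial} if it is the boundary of a $(d+1)$-simplex. Let $T_n$ be the first time at which $Y_t$ contains a nontrivial circuit. Its law is continuous, so we can choose $t_n^*$ with $\P(T_n\le t_n^*)=1/2$. Put $a_*=a_{c_d}$ and $\kappa=a_*^{d+1}/(d+1)$. Let $(G_1,G_2)$ be a centered Gaussian vector with
\[
\var G_1=\frac{c_d}{d+1},\qquad \cov(G_1,G_2)=c_d\kappa,\qquad \var G_2=c_d\kappa-(1-a_*)(c_da_*^d-a_*).
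\]

\begin{thm}\label{t:window}
Let $d\ge2$.
\begin{enumerate}
\item We have $t_n^*\to c_d$ and $\sqrt N(T_n-t_n^*)\dto-G_2/\kappa$.
\item If $\sqrt N(t_n-t_n^*)\to x\in\R$, then
\[
\frac{\beta_d(Y_{t_n})}{\sqrt N}\dto(G_2+\kappa x)_+,\qquad
\frac{\beta_{d-1}(Y_{t_n})-\E\beta_{d-1}(Y_{t_n})}{\sqrt N}\dto(G_2+\kappa x)_+-\E(G_2+\kappa x)_+-G_1.
\]
\item If $t_n\to t\in(0,\infty)$, then $d_K(\beta_{d-1}(Y_{t_n}))\to0$ if and only if $\sqrt N|t_n-t_n^*|\to\infty$.
\end{enumerate}
\end{thm}

Linial and Peled \cite{LP} showed that $c_d$ is the threshold for real top homology, matching the upper bound of Aronshtam and Linial \cite{AL}. They conjectured the same threshold for all coefficient rings. Part (1) proves this for all fields. Two things are not proved here. We obtain no rate in Theorems \ref{t:betti} and \ref{t:window}. Also, we locate $t_n^*$ only up to $o(1)$, so we do not decide whether $p=c_d/n$ itself lies in the window.

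We now turn to the general bound and the proofs. Two-scale stabilization \cite{CS,LPY,KTY} compares the add-one cost of a statistic with the add-one cost computed in a ball, and Cao \cite{Cao} allows other local approximations. We allow any approximation, local or not, whose matrix of differences has controlled row and column sums. The proof uses the Malliavin--Stein method of \cite{LPS,LPY}. Unlike the usual second-order Poincar\'e inequality, it sums each row before taking moments. For $\MSA_n$ the row sums are controlled by a cumulative hazard, which has exponential tails. So the rate in Theorem \ref{t:msa} needs no information on the local structure of the complex.

For Betti numbers we also need to know that the proportion of simplices that would close a cycle takes essentially only two values near $c_d$. We prove this by playing a local inequality against a first moment count. Local and first moment arguments were combined for sparse random matrices in \cite{CCKLR}, and our Lemma \ref{l:insens} plays the role of the pinning lemma of \cite{CEGHR}. For related results on other sparse matrix models, see \cite{PS} on the XORSAT threshold and \cite{GKSS} on CLTs for the matching number and the rank of a random graph.

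Section \ref{s:main} describes the model and states the general bounds. Section \ref{s:appl} deduces Theorems \ref{t:msa}--\ref{t:window} and treats local statistics. Section \ref{s:proofs} proves the general bounds and the dichotomy just mentioned.

\section{Model and main results}\label{s:main}

Section \ref{s:prelim} fixes notation and recalls some Poisson calculus. Section \ref{s:results} states the general bounds. Unless stated otherwise, $C$ depends only on $d$ and may change from line to line.

\subsection{Preliminaries on weighted complexes}\label{s:prelim}

From now on a \emph{simplex} is a $(d+1)$-subset of $[n]$, and $\cF$ is the set of simplices. A \emph{face} is a $d$-subset, and the \emph{facets} of a simplex are the faces it contains. Every complex has the complete $(d-1)$-skeleton, and we identify it with its set $X\subset\cF$ of simplices. The degree $\deg_X\sg$ counts the simplices of $X$ that contain the face $\sg$. Let $\langle X\rangle$ be the $\F$-span of the boundaries $\partial\tau$, $\tau\in X$, and let $r(X)=\dim\langle X\rangle$. The reduced Betti numbers are
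\begin{equation}\label{e:euler}
\beta_d(X)=|X|-r(X),\qquad \beta_{d-1}(X)=\tbinom{n-1}d-r(X).
\end{equation}

In the randomly weighted complex $\X_n$, each simplex is present independently with probability $p\le1/2$. The present simplices carry i.i.d.\ weights with a law $\mathcal D$ on $[0,\infty)$. We put $\lm=np$. For a measurable function $f$ of weighted complexes, the \emph{add-one cost} is
\[
\nabla_{\tau,w}f(\X)=f(\X+(\tau,w))-f(\X-\tau),
\]
where $\tau$ is present with weight $w$ in the first term and absent in the second. All of $p$, $\mathcal D$ and $f$ may depend on $n$.

\begin{df}
Fix $k\ge1$ and a weighted complex $\X$. Write $\tau\sim\tau'$ if there are simplices $\tau=\tau_0,\tau_1,\dots,\tau_j=\tau'$ with $0\le j\le k$, such that consecutive ones share a facet and $\tau_1,\dots,\tau_{j-1}$ are present. A function $\varphi_{\tau,w}(\X)$ is \emph{$k$-local} if it depends only on $\tau$, on $w$, and on the set of present simplices $\tau'\ne\tau$ with $\tau'\sim\tau$, together with their weights.
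\end{df}

We realize weighted complexes as functions of a Poisson process. Let $\eta$ be a Poisson process on a $\sigma$-finite space $(\Y,\mu)$, and write $dx$ for $\mu(dx)$. For $F=F(\eta)$ put $D_xF=F(\eta+\delta_x)-F(\eta)$. A \emph{random field} is a jointly measurable family $u_x(\eta)$, $x\in\Y$, and we set $\|u\|_r^r=\E\int|u_x|^r\,dx$. For $0\le s\le1$, obtain $\eta^s$ by keeping each point of $\eta$ with probability $s$ and adding an independent Poisson process of intensity $(1-s)\mu$. Put $P_sF=\E[F(\eta^s)\mid\eta]$ and $P=\int_0^1P_s\,ds$. Then $P$ is a positive contraction on every $L^r$, and $D_yP_s=sP_sD_y$. We use the following standard facts; see \cite[Chapters 4, 18, 20]{LaP} and \cite{La}.

\begin{itemize}
\item \emph{Mecke's formula.} If $u\ge0$ or $\|u\|_1<\infty$, then $\E\sum_{x\in\eta}u_x(\eta-\delta_x)=\E\int u_x\,dx$.
\item For $F,G\in L^2$ with $\|DF\|_2,\|DG\|_2<\infty$,
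\begin{equation}\label{e:cov}
\cov(F,G)=\E\int D_xG\;PD_xF\,dx,\qquad \int(\E D_xF)^2\,dx\le\var F\le\|DF\|_2^2.
\end{equation}
The last inequality, Poincar\'e's, holds for every integrable $F$.
\item For $\|u\|_1<\infty$ put $\dv u=\sum_{x\in\eta}u_x(\eta-\delta_x)-\int u_x\,dx$. Then
\begin{equation}\label{e:div}
\E|\dv u|\le2\|u\|_1,\qquad \E(\dv u)^2\le\|u\|_2^2+\E\iint(D_yu_x)^2\,dx\,dy.
\end{equation}
\end{itemize}

\subsection{Main results}\label{s:results}

\begin{df}
A random field $M$ is an \emph{envelope} of a random field $\psi$ if there is a jointly measurable family $H_{xy}=H_{yx}\ge|D_y\psi_x|$ such that
\begin{equation}\label{e:env}
|\psi_x|\le M_x,\qquad H_{xy}\le M_x+M_y,\qquad \int H_{xy}\,dy\le M_x.
\end{equation}
\end{df}

\begin{thm}\label{t:general}
Let $F\in L^2$ be non-constant with $\|DF\|_2<\infty$. For every random field $\psi$ with an envelope $M$,
\[
d_K(F)\le\frac C{\var F}\Bigl[\|DF-\psi\|_2\bigl(\|DF\|_2+\|\psi\|_2\bigr)+\|M\|_4^2\Bigr],
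\]
where $C$ is an absolute constant.
\end{thm}

The choice $\psi=DF$ gives the rates in Theorem \ref{t:msa}. A local choice of $\psi$ gives the next theorem.

\begin{thm}\label{t:twoscale}
Let $d,k\ge1$ and let $\varphi$ be $k$-local. Suppose that $|\nabla_{\tau,w}f|\le h(w)$ and $|\varphi_{\tau,w}|\le h(w)$. With $w\sim\mathcal D$ independent of $\X_n$, put
\[
L=(\E h(w)^4)^{1/4},\qquad \delta_{k,n}=\max_\tau\E\bigl(\nabla_{\tau,w}f(\X_n)-\varphi_{\tau,w}(\X_n)\bigr)^2.
\]
If $L<\infty$ and $\sg_n^2=\var f(\X_n)>0$, then
\begin{equation}\label{e:twoscale}
d_K(f(\X_n))\le C\frac{n^d}{\sg_n^2}\biggl[\lm L\,\delta_{k,n}^{1/2}+\lm^{1/2}L^2\,\frac{k^4(1\vee d\lm)^{2k}}{n^{d/2}}\biggr].
\end{equation}
\end{thm}

\begin{rem}[Comparison with \cite{KTY}]
In \cite{KTY}, $f$ is invariant under isomorphisms and $H$-Lipschitz with $J_n=1\vee\E H(w,w')^6<\infty$, and $\varphi$ is the add-one cost computed in the ball of radius $k$. Our hypotheses then hold with $h(w)=\E H(w,w')$, where only $w'$ is averaged. Moreover $L^6\le J_n$, and $\delta_{k,n}$ is at most both $4L^2$ and their stabilization error $\tilde\delta_{k,n}$. For $d\ge2$, the main term of \cite[Corollary 2.7]{KTY} is
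\[
CJ_n^{1/6}(1\vee\lm)^{1/2}\Bigl(\frac{n^d}{\sg_n^2}\Bigr)^{1/2}\Bigl[\tilde\delta_{k,n}^{1/8}+\Bigl(\frac{k^5(1\vee d\lm)^{2k}}n\Bigr)^{1/12}\Bigr].
\]
Whenever $k^5(1\vee d\lm)^{2k}\le n$, the right side of \eqref{e:twoscale} is at most a constant times the square of this term. When $\lm$ and $J_n$ are of constant order, the abstract bounds \cite[Theorems 2.3 and 2.5]{KTY} contain a term of order at least $n^{-1/4}$.
\end{rem}

The following corollary is immediate.

\begin{cor}\label{c:clt}
Suppose that $\lm=O(1)$, $L=O(1)$ and $\sg_n^2=\Omega(n^d)$. If $k$-local functions can be chosen so that $\lim_k\limsup_n\delta_{k,n}=0$, then $d_K(f(\X_n))\to0$. If $\delta_{k,n}=0$ for a fixed $k$, then $d_K(f(\X_n))=O(n^{-d/2})$.
\end{cor}

\section{Applications}\label{s:appl}

Let $\eta$ be the Poisson process on $\cF\times[0,\infty)$ in which each simplex arrives at rate $1/n$, and let $w_\tau$ be the first arrival time of $\tau$. Put
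\[
m=\frac1n\binom n{d+1}\sim\frac N{d+1},\qquad R_\tau=\inf\{t:\partial\tau\in\langle Y_t\rangle\},\qquad \rho_n(t)=\P(R_\tau\le t).
\]
Let $S_t$ be the proportion of $\tau\in\cF$ with $R_\tau\le t$. The rank $r(Y_t)$ jumps by one at rate $m(1-S_t)$ and ends at $\binom{n-1}d=(d+1)m$. Hence
\begin{equation}\label{e:area}
\E R_\tau=\int_0^\infty(1-\rho_n(t))\,dt=d+1.
\end{equation}
Arrivals in disjoint time intervals are independent, so $\P(R_\tau>s+t)\le\P(R_\tau>s)\P(R_\tau>t)$; this amplification idea appears in \cite{HKP}. Together with Markov's inequality it gives
\begin{equation}\label{e:tail}
\P(R_\tau>t)\le2^{-\lfloor t/(2d+2)\rfloor}.
\end{equation}

\subsection{Minimal spanning acycles -- Proof of Theorem \ref{t:msa}}

The first part of the next lemma is used here, and the second in Section \ref{s:dich}.

\begin{lem}\label{l:hazard}
Let finitely many vectors $v_e$ arrive at the times of independent Poisson processes of rate $1/n$. Let $U_t$ be the span of the arrivals in $[0,t]$. For a vector $u\ne0$, put
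\[
R=\inf\{t:u\in U_t\},\qquad \Xi_t=\frac1n\int_0^t\#\{e:u\notin U_s,\ u\in U_s+\F v_e\}\,ds.
\]
\begin{enumerate}
\item $\E\Xi_\infty^j\le j!$ for every $j\ge1$.
\item The list of arrivals in $[0,t]$, with repetitions, is linearly dependent with probability at least $I(\P(R\le t))$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $\Xi_t$ is bounded, and $\Xi$ is constant after time $R$. For continuous $g$, Mecke's formula applied to the arrival at time $R$ gives
\[
\E[g(\Xi_t);R\le t]=\E\int_0^tg(\Xi_s)\,d\Xi_s=\E\int_0^{\Xi_t}g(y)\,dy.
\]
With $g(y)=y^j$ we get $\E\Xi_t^{j+1}\le(j+1)\E\Xi_t^j$, which proves (1).

With $g(y)=e^y$ we get $\E[e^{\Xi_t};R>t]=1$. Put $\alpha=\P(R\le t)<1$. By Jensen's inequality,
\[
\E[\Xi_t;R>t]\le-(1-\alpha)\log(1-\alpha).
\]
Suppose that the list is independent and $R\le t$. The unique expansion of $u$ in the list uses the arrival at time $R$, so deleting that arrival leaves a configuration with $R>t$. By Mecke's formula, this situation has probability at most $\E[\Xi_t;R>t]$. So the list is dependent with probability at least $\alpha+(1-\alpha)\log(1-\alpha)$.
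\end{proof}

\begin{proof}[Proof of Theorem \ref{t:msa}]
By the greedy algorithm, $F=\MSA_n$ equals $\int_0^\infty\beta_{d-1}(Y_t)\,dt$; see also \cite{HS}. For $x=(\tau,s)$ and $y=(\tau',s')$ it follows that
\[
D_xF=-(R_\tau-s)_+,\qquad D_yD_xF=\int_{s\vee s'}^\infty\1\{\partial\tau\notin\langle Y_t\rangle,\ \partial\tau\in\langle Y_t+\tau'\rangle\}\,dt.
\]
Take $\psi=DF$ and $H_{xy}=D_yD_xF$. This is symmetric and at most $(R_\tau-s)_+$. Let $\Xi$ be as in Lemma \ref{l:hazard} with $u=\partial\tau$. Then
\[
\int H_{xy}\,dy=\int_s^\infty t\,d\Xi_t\le R_\tau\Xi_\infty\1\{s<R_\tau\}.
\]
So $M_x=R_\tau(1+\Xi_\infty)\1\{s<R_\tau\}$ is an envelope. By \eqref{e:tail}, Lemma \ref{l:hazard}(1) and the Cauchy--Schwarz inequality,
\[
\|M\|_4^4=m\,\E[R_\tau^5(1+\Xi_\infty)^4]\le Cm.
\]
By \eqref{e:cov}, \eqref{e:area} and Jensen's inequality,
\begin{equation}\label{e:varlow}
\var F\ge m\int_0^\infty(d+1-s)_+^2\,ds=m(d+1)^3/3.
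\end{equation}
Theorem \ref{t:general} now gives $d_K(F)\le Cm^{-1/2}\le Cn^{-d/2}$.

For $F=\NN_n$, put $R_\sg=\min_{\tau\supset\sg}w_\tau$, which is exponential with mean $n/(n-d)$. Then
\[
D_xF=-\sum_{\sg\subset\tau}(R_\sg-s)_+,\qquad D_yD_xF=\sum_{\sg\subset\tau\cap\tau'}(R_\sg-s\vee s')_+.
\]
So $M_x=\sum_{\sg\subset\tau}(R_\sg+R_\sg^2)\1\{s<R_\sg\}$ is an envelope of $DF$, with $\|M\|_4^4\le Cm$. As in \eqref{e:varlow}, $\var F\ge m/3$, and the same rate follows.

Finally, $\var\MSA_n=\iint\cov(\beta_{d-1}(Y_s),\beta_{d-1}(Y_t))\,ds\,dt$. Section \ref{s:betti}, which does not use this theorem, shows that the integrand divided by $N$ tends to $\Sigma(s,t)$ for $s,t\ne c_d$. Poincar\'e's inequality gives $\var\beta_{d-1}(Y_t)\le mt\,\P(R_\tau>t)$, so dominated convergence applies by \eqref{e:tail}. The limit is positive by \eqref{e:varlow}.
\end{proof}

\subsection{Local statistics}

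Let $f$ be a sum over faces $\sg$ of a function of the weighted neighbourhood of $\sg$ of fixed radius $\ell$, as in \cite[Section 3.2]{KTY}. Its add-one cost is itself $2\ell$-local. If $\lm$ and $L$ are bounded and $\sg_n^2=\Omega(n^d)$, Corollary \ref{c:clt} gives
\[
d_K(f(\X_n))=O(n^{-d/2}),
\]
in place of the rate $n^{-1/12}$ in \cite[Theorem 3.6]{KTY}. This applies to the local Betti numbers studied there. For the number of isolated faces it recovers the rate of \cite{ERTZ}.

The order is optimal whenever $f$ is integer-valued. Indeed, the standardized distribution function is then constant on an interval of length $1/\sg_n$ near $0$, and $\sg_n^2=O(n^d)$ by Poincar\'e's inequality.

\subsection{Betti numbers -- Proof of Theorem \ref{t:betti}}\label{s:betti}

We start with some calculus. The function $I(a)=\sum_{j\ge2}a^j/(j(j-1))$ is an increasing bijection of $[0,1]$. The positive solutions of $a=1-e^{-ta^d}$ are those of $I'(a)/a^d=t$. Let $d\ge2$. Both $I(a)/a^{d+1}$ and $I'(a)/a^d$ are strictly convex in $\log a$. The first blows up at $0$ and has infinite slope at $1$, so it has a unique minimizer in $(0,1)$. This minimizer solves $I'(a)/a^d=c_d$. Rolle's theorem for $(d+1)I(a)-c_da^{d+1}$ gives a smaller positive solution, so the minimizer is the larger solution $a_*$. Thus
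\begin{equation}\label{e:I}
(d+1)I(a)\ge c_da^{d+1}\quad\text{on }[0,1],\quad\text{with equality only at $0$ and $a_*$}.
\end{equation}
The two equations satisfied by $(a_*,c_d)$ identify $c_d$ with the threshold constant of \cite[Theorem 1.1]{LP}. On $[c_d,\infty)$, the map $t\mapsto a_t$ is the continuous inverse of $I'(a)/a^d$ restricted to $[a_*,1)$. This is also true for $d=1$, where $c_1=1$ and $a_*=0$. For all $d\ge1$ we therefore have
\begin{equation}\label{e:area2}
\int_0^\infty(1-a_t^{d+1})\,dt=c_da_*^{d+1}+(d+1)\int_{a_*}^1I'(a)\,da=d+1.
\end{equation}

The following dichotomy is proved in Section \ref{s:dich}.

\begin{prop}\label{p:dich}
Let $d\ge2$ and $t_n\to t\in(0,c_d]$. Then $\E\bigl|S_{t_n}-a_*^{d+1}\1\{T_n\le t_n\}\bigr|\to0$. If $t<c_d$, then also $\P(T_n\le t_n)\to0$.
\end{prop}

The add-one cost of $\beta_d$ is $\chi_\tau(X)=\1\{\partial\tau\in\langle X-\tau\rangle\}$, and $\E\chi_\tau(Y_t)=\rho_n(t)+O(t/n)$. Computed in a ball of fixed radius, it vanishes with high probability. So we use a different local approximation, based on the collapsing process of \cite{ALLM}.

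Consider pairs $(\sg,\tau')$ with $\sg$ a facet of $\tau'\in X+\tau$. Every pair is \emph{$0$-supported}. A pair is \emph{$(j+1)$-supported} if some $\tau''\in X+\tau$ other than $\tau'$ contains $\sg$, and $(\sg'',\tau'')$ is $j$-supported for each of the $d$ other facets $\sg''$ of $\tau''$. Let $\varphi^k_\tau(X)$ be the indicator that $(\sg,\tau)$ is $k$-supported for all facets $\sg$ of $\tau$. This function is $k$-local. By induction on $j$, all pairs within a circuit of $X+\tau$ are $j$-supported. Hence $\chi_\tau\le\varphi_\tau^k$.

When $np\to t$, the neighbourhoods of fixed depth of the $d+1$ facets of $\tau$, in the complex without $\tau$, converge in total variation to independent random trees. In these trees each face has a Poisson$(t)$ number of child simplices, each with $d$ new facets. This is the usual exploration argument: with high probability every simplex discovered brings a new vertex (see \cite[Section 5]{ALLM} and \cite[Lemma 3.1]{LP}). Consequently, for $t_n\to t$,
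\begin{equation}\label{e:local}
\E\varphi_\tau^k(Y_{t_n})\to(a^{(k)})^{d+1},\qquad a^{(0)}=1,\quad a^{(k+1)}=1-e^{-t(a^{(k)})^d},\quad a^{(k)}\downarrow\bar a_t.
\end{equation}
Say that a sequence $t_n\to t\in(0,\infty)$ has \emph{type} $b\in\{0,\bar a_t\}$ if $\rho_n(t_n)\to b^{d+1}$.

\begin{lem}\label{l:type}
If $t_n\to t\in(0,\infty)\setminus\{c_d\}$, then $(t_n)$ has type $a_t$.
\end{lem}

\begin{proof}
We have $\limsup\rho_n(t)\le a_t^{d+1}$ for every $t$. For $d\ge2$ and $t<c_d$ this follows from Proposition \ref{p:dich}, and otherwise from \eqref{e:local}. By dominated convergence, $\int(\rho_n(t)-a_t^{d+1})_+\,dt\to0$. By \eqref{e:area} and \eqref{e:area2}, the difference $\rho_n(t)-a_t^{d+1}$ has integral zero, so it tends to zero in $L^1(dt)$. The claim follows because $\rho_n$ is nondecreasing and $a_t$ is continuous away from $c_d$.
\end{proof}

\begin{lem}\label{l:gauss}
Suppose that each of the sequences $t_n^1\le\dots\le t_n^j$ has a type. Then the variables $|Y_{t_n^i}|$ and $\beta_d(Y_{t_n^i})$, centered and divided by $\sqrt N$, converge jointly to a Gaussian vector, and their covariances converge to those of the limit. If $s_n\le t_n$ have limits $s,t$ and types $a,b$, then
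\[
\frac{\cov(|Y_{s_n}|,|Y_{t_n}|)}N\to\frac s{d+1},\quad
\frac{\cov(\beta_d(Y_{s_n}),|Y_{t_n}|)}N\to\frac{sa^{d+1}}{d+1},\quad
\frac{\cov(|Y_{s_n}|,\beta_d(Y_{t_n}))}N\to\frac{sb^{d+1}}{d+1},
\]
\begin{equation}\label{e:covbb}
\frac{\cov(\beta_d(Y_{s_n}),\beta_d(Y_{t_n}))}N\to\frac{sa^{d+1}}{d+1}-(1-b)(sa^d-a).
\end{equation}
\end{lem}

\begin{proof}
Approximate $\chi_\tau(Y_{t_n})$ by $0$ if the type is $0$, and by $\varphi_\tau^k(Y_{t_n})$ otherwise. By \eqref{e:local} and $\chi_\tau\le\varphi^k_\tau$, the probability of an error tends to zero as $n\to\infty$ and then $k\to\infty$.

We have $D_{(\tau,v)}|Y_t|=\1\{v\le t,\tau\notin Y_t\}$ and $D_{(\tau,v)}\beta_d(Y_t)=\chi_\tau(Y_t)D_{(\tau,v)}|Y_t|$. So \eqref{e:cov} gives the first three limits. Writing $Y^u$ for the filtration built from $\eta^u$, it also shows that the left side of \eqref{e:covbb} equals
\[
\frac s{d+1}\int_0^1\E[\chi_\tau(Y_{s_n})\chi_\tau(Y^u_{t_n})]\,du+o(1).
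\]
This proves \eqref{e:covbb} if $a=0$. Otherwise $0<a=\bar a_s\le b=\bar a_t$. In the limiting tree of $Y_{s_n}\cup Y^u_{t_n}$, a face has independent Poisson numbers of children lying in both complexes, in the first only, and in the second only. Their means are $us$, $s-us$ and $t-us$. The probability that a root pair is $k$-supported in both complexes decreases with $k$ to some $\gamma=\gamma(u)\in[0,a]$, and the integrand tends to $\gamma^{d+1}$. Computing the probability of being supported in neither complex gives
\[
1-a-b+\gamma=\exp(-sa^d-tb^d+us\gamma^d)=(1-a)(1-b)e^{us\gamma^d}.
\]
For $0\le\gamma<a$, the derivative of the right side in $\gamma$ is less than $(1-b)sda^{d-1}\le(1-a)sda^{d-1}$. The last quantity is at most $1$, because $a$ is the largest fixed point. So the solution in $[0,a]$ is unique. It increases continuously from $\gamma(0)=ab$ to $\gamma(1)=a$. Integration by parts gives
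\[
\frac s{d+1}\int_0^1\gamma^{d+1}\,du=\frac{sa^{d+1}}{d+1}-\int_{ab}^a\log\frac{1-a-b+\gamma}{(1-a)(1-b)}\,d\gamma=\frac{sa^{d+1}}{d+1}-(1-b)(sa^d-a).
\]

A linear combination of our variables is a function of the weighted complex $Y_{t_n^j}$ with bounded add-one cost. We have just seen that its variance divided by $N$ converges. If the limit is positive, Corollary \ref{c:clt} applies with the approximations above. If the limit is zero, the normalized combination tends to zero. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:betti}]
By \eqref{e:euler}, $\beta_{d-1}(X)=\beta_d(X)-|X|+\binom{n-1}d$. Lemmas \ref{l:type} and \ref{l:gauss} therefore give the Gaussian limits and the convergence of the covariances. The limiting variances are positive, because the limiting covariances with $|Y_t|$ are nonzero.
\end{proof}

\subsection{The critical window -- Proof of Theorem \ref{t:window}}

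Throughout this subsection $t$ is bounded. The expected number of trivial circuits in $Y_t$ is at most $t^{d+2}$, and the cycle space is spanned by cycles supported on circuits. Together with Poincar\'e's inequality, this gives
\begin{equation}\label{e:small}
\E[\beta_d(Y_t);T_n>t]=O(1),\qquad \var\beta_d(Y_t)\le mt.
\end{equation}
The process $\beta_d(Y_t)$ jumps by one at rate $m(S_t-|Y_t|/|\cF|)$. For $t>c_d$, Lemma \ref{l:type} thus gives $\E\beta_d(Y_t)=\Omega(N)$, and \eqref{e:small} yields $\P(T_n>t)\to0$. With Proposition \ref{p:dich}, this proves $t_n^*\to c_d$.

Put $Z_n=\sqrt N(T_n-t_n^*)$ and $B_n(x)=N^{-1/2}\beta_d(Y_{t_n^*+x/\sqrt N})$. Over a time interval of length $O(N^{-1/2})$, the compensated jump process has variance $O(\sqrt N)$. For fixed $x<y$, Proposition \ref{p:dich} and bounded convergence therefore give
\begin{equation}\label{e:incr}
\E\Bigl|B_n(y)-B_n(x)-\kappa\int_x^y\1\{Z_n\le v\}\,dv\Bigr|\to0.
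\end{equation}

We claim that $(Z_n)$ is tight. By \eqref{e:small}, $\limsup_n\var B_n(x)\le C$ for every $x$, and $\P(B_n(0)\le1)\ge1/2-o(1)$. Hence $\limsup\E B_n(0)\le C$. For $x>0$, apply \eqref{e:incr} on $[-x,0]$ and on $[0,x]$ to obtain
\[
\kappa x\,\P(Z_n\le-x)\le C+o(1),\qquad \E B_n(x)\ge\kappa x/2-o(1).
\]
For large $x$, \eqref{e:small} and Chebyshev's inequality now give
\[
\P(Z_n>x)\le\P(B_n(x)\le1)+o(1)\le C/x^2+o(1).
\]
This proves the claim. Letting the left endpoint in \eqref{e:incr} tend to $-\infty$ and using \eqref{e:small}, we find that for each fixed $x$,
\begin{equation}\label{e:hinge}
B_n(x)=\kappa(x-Z_n)_++o_\P(1).
\end{equation}

By a diagonal argument, \eqref{e:hinge} also holds along some sequence $x_n\to\infty$ with $x_n=o(\sqrt N)$. By tightness and Proposition \ref{p:dich}, the sequence $t_n'=t_n^*+x_n/\sqrt N$ has type $a_*$. Since $B_n(x_n)=\kappa x_n-\kappa Z_n+o_\P(1)$, Lemma \ref{l:gauss} provides constants $e_n$ with
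\[
\bigl(N^{-1/2}(|Y_{t_n'}|-\E|Y_{t_n'}|),\ e_n-\kappa Z_n\bigr)\dto(G_1,G_2).
\]
Here $\var G_2>0$, because $\cov(G_1,G_2)>0$. So $\P(Z_n\le0)=1/2$ forces $e_n\to0$. This proves (1).

Replacing $t_n'$ by another sequence tending to $c_d$ changes the first coordinate by $o_\P(1)$. A time change of $o(N^{-1/2})$ changes $\beta_d$ by $o(\sqrt N)$ in $L^1$. So (2) follows from \eqref{e:hinge} and \eqref{e:euler}; the means converge because $B_n(x)$ is bounded in $L^2$.

For (3), suppose that $\sqrt N|t_n-t_n^*|\to\infty$. By Lemma \ref{l:type}, Proposition \ref{p:dich} and tightness, every subsequence has a further subsequence with a type. Along it, Lemma \ref{l:gauss} gives a Gaussian limit, which is non-degenerate as in Theorem \ref{t:betti}.

Conversely, suppose that (2) applies along a subsequence. Write $G_1=\theta G_2+G'$ with $G'$ independent of $G_2$. The variable $(G_2+\kappa x)_+-\theta G_2$ is a convex, piecewise linear function of $G_2$ with two distinct slopes. It is either non-constant and bounded below, or it has a density with a jump. By Cram\'er's decomposition theorem, the limit for $\beta_{d-1}$ in (2) is neither normal nor constant. By the convergence of types theorem, the CLT fails. \qed

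\section{Proofs}\label{s:proofs}

We prove in turn Theorem \ref{t:general}, Theorem \ref{t:twoscale}, Proposition \ref{p:dich}, and a counting lemma needed for that proposition.

\subsection{Proof of Theorem \ref{t:general}}

We may assume that $\E F=0$, that $\var F=1$, and that the right side is finite. The first step follows \cite{LPY}, which adapts a monotonicity argument of Shao and Zhang \cite{SZ}.

Fix $z\in\R$. Let $g$ be the bounded solution of Stein's equation $g'(w)-wg(w)=\1\{w\le z\}-\Phi(z)$. Then $|g'|\le1$, and $wg(w)$ is nondecreasing with $|wg(w)|\le1$ \cite[Lemma 2.3]{CGS}. So $\tilde g(w)=wg(w)+\1\{w>z\}$ is nondecreasing, $|\tilde g|\le2$, and $|g'(w')-g'(w)|\le|\tilde g(w')-\tilde g(w)|$. It follows that
\[
|D_xg(F)-g'(F)D_xF|\le D_xF\;D_x\tilde g(F).
\]
Put $\Gamma=\int D_xF\,PD_xF\,dx$. By \eqref{e:cov}, $\E\Gamma=1$ and $\E[Fg(F)]=\E\int D_xg(F)\,PD_xF\,dx$. Hence
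\[
|\P(F\le z)-\Phi(z)|\le\E|\Gamma-\E\Gamma|+\E\int D_x\tilde g(F)\,D_xF\,|PD_xF|\,dx.
\]
By Mecke's formula, the last term equals $\E[\tilde g(F)\dv(DF|PDF|)]$.

Put $u=\psi P\psi$, $v=\psi|P\psi|$ and $\Delta=\|DF-\psi\|_2(\|DF\|_2+\|\psi\|_2)$. By the Cauchy--Schwarz inequality, $\|DF\,PDF-u\|_1\le\Delta$ and $\|DF|PDF|-v\|_1\le\Delta$. The first bound in \eqref{e:div} now gives
\begin{equation}\label{e:stein}
d_K(F)\le6\Delta+\Bigl(\var\int u_x\,dx\Bigr)^{1/2}+2\bigl(\E(\dv v)^2\bigr)^{1/2}.
\end{equation}

Let $\bar H=H+PH$ and $\bar M=M+PM$. Then $\bar H$ is symmetric, the pair $(\bar H,\bar M)$ satisfies \eqref{e:env}, and $\|\bar M\|_4\le2\|M\|_4$. Since $|D_yP\psi_x|\le PH_{xy}$, the product rule gives
\[
|D_yu_x|\vee|D_yv_x|\le H_{xy}PM_x+(M_x+H_{xy})PH_{xy}\le2\bar H_{xy}(\bar M_x+\bar M_y).
\]
Consider the two integrals $\int(\int|D_yu_x|\,dx)^2\,dy$ and $\iint(D_yv_x)^2\,dx\,dy$. In the first, apply the Cauchy--Schwarz inequality with $\int\bar H_{xy}\,dx\le\bar M_y$. In the second, use $\bar H_{xy}\le\bar M_x+\bar M_y$. Each is then at most
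\[
4\iint\bar H_{xy}(\bar M_x+\bar M_y)^3\,dx\,dy\le32\iint\bar H_{xy}\bar M_x^3\,dx\,dy\le32\int\bar M_x^4\,dx.
\]
Also $\|v\|_2\le\|M\|_4^2$. By Poincar\'e's inequality and \eqref{e:div}, the last two terms of \eqref{e:stein} are at most $C\|M\|_4^2$. \qed

\subsection{Proof of Theorem \ref{t:twoscale}}

Let $t=-n\log(1-p)\le2\lm$. Take $\Y=\cF\times[0,t]\times[0,\infty)$, and let $\mu$ be the product of counting measure, $ds/n$ and $\mathcal D$. Then $\mu(\Y)\le2\lm n^d$. Declare $\tau$ present if $\eta$ has a point $(\tau,s,w)$, and let its weight $w_\tau$ be the mark $w$ of the earliest such point. This realizes $\X_n$. Put $F=f(\X_n)$. For $x=(\tau,s,w)$,
\[
D_xF=\begin{cases}
\nabla_{\tau,w}f&\text{if $\tau$ is absent},\\
\nabla_{\tau,w}f-\nabla_{\tau,w_\tau}f&\text{if $\tau$ is present and $s$ precedes its earliest point},\\
0&\text{otherwise}.
\end{cases}
\]
Define $\psi_x$ by the same formula with $\varphi$ in place of $\nabla f$. For fixed $w$, both $\nabla_{\tau,w}f$ and $\varphi_{\tau,w}$ depend only on $\X_n-\tau$, which is independent of the points on $\tau$. Thus
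\begin{equation}\label{e:norms}
\|DF-\psi\|_2^2\le4\mu(\Y)\delta_{k,n},\qquad \|DF\|_2^2\vee\|\psi\|_2^2\le4\mu(\Y)L^2.
\end{equation}

Let $h_\tau=h(w_\tau)$ if $\tau$ is present and $h_\tau=0$ otherwise. Put $g_x=h(w)+h_\tau$, so that $|\psi_x|\le g_x$. A point $y$ on a simplex $\tau'$ can change $\psi_x$ only if $\tau'\sim\tau$, and $|\psi_x(\eta+\delta_y)|\le g_x+g_y$. So we may take
\[
H_{xy}=2(g_x+g_y)\1\{\tau\sim\tau'\},\qquad M_x=2g_x+\frac{2t}n\sum_{\tau'\sim\tau}(g_x+L+h_{\tau'}).
\]

Explore the complex breadth first from the facets of $\tau$, and let $V_j$ be the number of faces first reached at step $j$. Then $V_0=d+1$, and at most $n\sum_{j<k}V_j$ simplices satisfy $\tau'\sim\tau$. Given the past, $V_{j+1}/d$ is stochastically dominated by a binomial variable with parameters $nV_j$ and $p$. A binomial variable of mean $b$ has fourth moment at most $b^4+6b^3+7b^2+b\le(b+2)^4$. Hence
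\[
(\E V_{j+1}^4)^{1/4}\le d\lm(\E V_j^4)^{1/4}+2d,\qquad\text{and so}\qquad \sum_{j<k}(\E V_j^4)^{1/4}\le Ck^2(1\vee d\lm)^{k-1}.
\]
The relation $\sim$ does not depend on the weights. Conditioning on the unweighted complex and applying Minkowski's inequality, we obtain
\[
\|M\|_4\le C\mu(\Y)^{1/4}Lk^2(1\vee d\lm)^k.
\]
Insert this bound and \eqref{e:norms} into Theorem \ref{t:general}. \qed

\subsection{Proof of Proposition \ref{p:dich}}\label{s:dich}

For the rest of the article, $d\ge2$, $t_n\to t\in(0,c_d]$, $X=Y_{t_n}$ and $p=1-e^{-t_n/n}$. Let $\cC=\{\tau\in X:\chi_\tau(X)=1\}$ be the union of the circuits of $X$. Let $\cA$ be the set of facets of simplices in $\cC$.

We use two published results on the Linial--Meshulam complex with parameter $c/n$. Each holds with probability tending to one. A \emph{core} is a nonempty set of simplices in which no face has degree one.
\begin{itemize}
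\item[(A)] \cite[Theorem 1.1]{LP} If $c<c_d$, the real $d$th homology is generated by boundaries of $(d+1)$-simplices.
\item[(B)] \cite[Theorem 4.1]{ALLM} For each $c>0$ there is $\delta>0$ such that every minimal core with at most $\delta n^d$ simplices contains the boundary of a $(d+1)$-simplex.
\end{itemize}
A circuit over any field is a core. So by (B), with high probability every circuit of $X$ with at most $\delta n^d$ simplices is trivial.

The next lemma is proved in Section \ref{s:count}.

\begin{lem}\label{l:count}
$\E|\cA|\le\E|\cC|+o(N)$.
\end{lem}

We will prove an inequality in the opposite direction and read off the dichotomy from the case of equality. The following lemma supplies the independence that this requires.

\begin{lem}\label{l:insens}
Let $g$ be a function of complexes that is bounded uniformly in $n$ and invariant under a group of permutations of $[n]$. Let $\cT$ be a set of $O(n)$ simplices with $\E|\cT\cap\omega\cT|=o(n)$, where $\omega$ is uniform in the group. Sample $\tilde X$ like $X$, but give the simplices in $\cT$ a probability $\tilde p\in[0,2p]$. Then $\E g(\tilde X)=\E g(X)+o(1)$.
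\end{lem}

\begin{proof}
Let $\Lambda_\omega$ be the density of the law of $\omega\tilde X$ with respect to the law of $X$, and let $\bar\Lambda$ be its average over the group. By invariance, $\E g(\tilde X)=\E[g(X)\bar\Lambda]$. Moreover,
\[
\E[\Lambda_\omega\Lambda_{\omega'}]=\Bigl(1+\frac{(\tilde p-p)^2}{p(1-p)}\Bigr)^{|\omega\cT\cap\omega'\cT|}\le\exp\Bigl(\frac p{1-p}|\omega\cT\cap\omega'\cT|\Bigr).
\]
The exponent is bounded, and its average over $\omega,\omega'$ tends to zero. Since $\E\bar\Lambda=1$, it follows that $\bar\Lambda\to1$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dich}]
Fix a simplex $\tau$ with facets $\sg_0,\dots,\sg_d$. Let $\cS_i$ be the set of simplices other than $\tau$ that contain $\sg_i$. These sets are disjoint. Put $\cS=\{\tau\}\cup\bigcup_i\cS_i$ and $X^\circ=X\setminus\cS$, and let $X'$ be an independent copy of $X$. In the space of $(d-1)$-chains modulo $\langle X^\circ\rangle$, let $U_i$ and $U_i'$ be the images of $\langle X\cap\cS_i\rangle$ and $\langle X'\cap\cS_i\rangle$.

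\medskip\noindent\emph{Step 1: the sum of the $d+1$ spaces $U_i+U_i'$ is direct with high probability.}
Put $Q_i=(X\cup X')\cap\cS_i$. Let $Q$ be the set of all simplices of $X\cup X'$ that contain $\sg_0$. It equals $Q_0$, except that it also contains $\tau$ with probability at most $2p$. For a deterministic complex $W$, let $W_0$ be $W$ without the simplices containing $\sg_0$, and put
\[
g(W)=\E[r(W_0\cup Q)-r(W_0)]\in[0,2np].
\]
This function is invariant under the permutations that fix $\sg_0$ pointwise. Take $\cT=\cS_1\cup\dots\cup\cS_d$. Then $|\cT\cap\omega\cT|=d$ unless $\omega$ fixes the vertex of $\tau\setminus\sg_0$, which has probability $1/(n-d)$. Apply Lemma \ref{l:insens} with $\tilde p=0$ and with $\tilde p=1-(1-p)^2$, and subtract. We get
\[
\E[r(X^\circ\cup Q_0)-r(X^\circ)]-\E\Bigl[r\Bigl(X^\circ\cup\bigcup_{i\ge0}Q_i\Bigr)-r\Bigl(X^\circ\cup\bigcup_{i\ge1}Q_i\Bigr)\Bigr]\to0.
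\]
The left side is the expected dimension of $(U_0+U_0')\cap\sum_{i\ge1}(U_i+U_i')$. The same argument applies to each facet, which proves the claim.

\medskip\noindent\emph{Step 2: a product bound.}
For each face $\sg$, define $b_\sg\in[0,1]$ by
\[
I(b_\sg)=\P(\sg\in\cA\mid\text{the simplices of $X$ not containing }\sg).
\]
Put $\pi_\tau=\E[\chi_\tau(X)\mid X^\circ]$. We claim that
\begin{equation}\label{e:product}
\E\Bigl(\pi_\tau-\prod_ib_{\sg_i}\Bigr)_+\to0.
\end{equation}

Let $\alpha_i=\sup_{u\ne0}\P(u\in U_i\mid X^\circ)$, where $u$ ranges over the quotient space. If the boundaries of the simplices in $X\cap\cS_i$ are dependent in the quotient, then $\sg_i\in\cA$. The probability that some simplex of $\cS_i$ arrives twice by time $t_n$ is $O(1/n)$. So Lemma \ref{l:hazard}(2) gives $I(\alpha_i)\le I(b_{\sg_i})+O(1/n)$. Since $I^{-1}$ is uniformly continuous, $\alpha_i\le b_{\sg_i}+o(1)$ with a deterministic error term.

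Given $X^\circ$, the events $E=\{\partial\tau\in\sum U_i\}$ and $E'=\{\partial\tau\in\sum U_i'\}$ are independent, and each has probability $\pi_\tau$. On $E'$, choose a decomposition $\partial\tau=\sum u_i$ with $u_i\in U_i'$, depending only on $X^\circ$ and $X'$. The coefficient of $\sg_i$ is well defined on the quotient. It vanishes on $U_j'$ for $j\ne i$ and is nonzero on $\partial\tau$, so $u_i\ne0$. If $E$ also occurs and the sum in Step 1 is direct, then $u_i\in U_i$ for every $i$. Given $X^\circ$ and $X'$, the events $\{u_i\in U_i\}$ are independent, with probabilities at most $\alpha_i$. Therefore
\[
\pi_\tau^2\le\pi_\tau\prod_i\alpha_i+\P(\text{the sum is not direct}\mid X^\circ).
\]
By Step 1, $\E(\pi_\tau-\prod_i\alpha_i)_+^2\to0$, and \eqref{e:product} follows.

\medskip\noindent\emph{Step 3: the case of equality.}
By symmetry, $\E|\cA|=N\,\E I(b_\sg)$ and $\E|\cC|=|\cF|\,p\,\E\pi_\tau$. Put $\Theta(y_0,\dots,y_d)=\sum_iI(y_i)-t\prod_iy_i$. Then Lemma \ref{l:count} reads
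\[
\E\Theta(b_{\sg_0},\dots,b_{\sg_d})+t\,\E\Bigl[\prod_ib_{\sg_i}-\pi_\tau\Bigr]\le o(1).
\]
By \eqref{e:I} and the inequality of arithmetic and geometric means, $\Theta\ge0$ on $[0,1]^{d+1}$. Its only zeros are the origin and, if $t=c_d$, the point $(a_*,\dots,a_*)$. In view of \eqref{e:product}, both $\E\Theta$ and $\E|\pi_\tau-\prod_ib_{\sg_i}|$ tend to zero. By compactness, the distance from $(b_{\sg_i})_i$ to the zero set of $\Theta$ tends to zero in probability.

Put $\xi_\sg=\1\{b_\sg>a_*/2\}$, $\xi=\xi_{[d]}$ and $s_*=a_*^{d+1}$. Two facets of one simplex have the same $\xi_\sg$ with high probability. Any two faces are joined by at most $d$ such moves. Hence, uniformly in $\sg$ and $\tau$,
\begin{equation}\label{e:xi}
\P(\xi_\sg\ne\xi)\to0,\qquad \E|b_\sg-a_*\xi|\to0,\qquad \E|\pi_\tau-s_*\xi|\to0.
\end{equation}
If $t<c_d$, then in addition $\E\xi\to0$.

\medskip\noindent\emph{Step 4: identification of $\xi$.}
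Let $g$ be an increasing, permutation invariant function of $X$ with values in $[0,1]$. Lemma \ref{l:insens} applies with $\cT=\cS$ and $\tilde p=0$, since $\E|\cS\cap\omega\cS|=|\cS|^2/|\cF|=O(1)$. By monotonicity it gives
\begin{equation}\label{e:g}
\E|g(X)-g(X^\circ)|\to0.
\end{equation}
Take $g=S=S_{t_n}$. By \eqref{e:xi} and \eqref{e:g},
\[
\E[S\chi_\tau]=\E[S\pi_\tau]+o(1)=s_*\E[S\xi]+o(1),\qquad
\E[\xi\chi_\tau]=s_*^{-1}\E\pi_\tau^2+o(1)=s_*\E\xi+o(1).
\]
The average of $\chi_\tau$ over $\tau$ differs from $S$ by at most $p$ in $L^1$. Averaging the two identities therefore gives $\E(S-s_*\xi)^2\to0$.

It remains to compare $\xi$ with $g=\1\{T_n\le t_n\}$. By \eqref{e:xi} and \eqref{e:g},
\[
N^{-1}\E[(1-g)|\cA|]=\E[(1-g(X^\circ))I(b_{\sg_0})]+o(1)=I(a_*)\,\P(g=0,\xi=1)+o(1).
\]
The left side tends to zero, because all circuits are trivial when $g=0$. So $\P(g=0,\xi=1)\to0$. In the other direction, \eqref{e:xi} gives
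\[
N^{-1}\E[(1-\xi)|\cA|]=\E[(1-\xi_\sg)I(b_\sg)]+o(1)\to0.
\]
We have $|\cC|^2\le|\cA|\sum_\sg(\deg_X\sg)^2$, and the last sum has mean $O(N)$. Hence $(1-\xi)|\cC|=o_\P(N)$, and (B) gives $\P(g=1,\xi=0)\to0$. This completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:count}}\label{s:count}

The idea is that a random cycle labels $\cC$ with $q$ symbols, subject to one constraint for each face in $\cA$. A first moment count should then carry a factor $q^{|\cC|-|\cA|}$, which for large $q$ outweighs the number of choices of $\cC$.

Since $|\cA|\le N$, it suffices to show, for each fixed $\theta>0$, that the event
\[
\mathcal B=\{|\cA|\ge|\cC|+(d+1)\theta N\}
\]
has probability tending to zero. For $c<c_d$ we have $\beta_d(X;\R)\le\beta_d(Y_c;\R)+|X\setminus Y_c|$. Applying (A) and letting $c\uparrow c_d$, we find $\eps_n\to0$ such that $\beta_d(X;\R)\le\eps_nN$ with high probability.

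Let $K$ and $q$ be large integers. If $\F$ has positive characteristic, take $q$ to be a power of it and put $\G=\F_q$. Otherwise put $\G=\Z/q\Z$. A \emph{certificate} is a set $W$ of simplices, in which each $\tau$ has a label $\ell_\tau\in\G$ and a set $J_\tau$ of at most two of its facets, such that:
\begin{itemize}
\item[(a)] $\sum_\sg(\deg_W\sg)^2\le KN$;
\item[(b)] at each face $\sg$ of degree $j$, some signed sum $\sum_{\tau\supset\sg}\pm\ell_\tau$ is the image in $\G$ of an integer in $[-j,j]$;
\item[(c)] at most $n^{d+1}/\sqrt q$ pairs $(\tau,\tau')\in W^2$ have $|\tau\cap\tau'|\ge d-1$ and $\ell_\tau=\ell_{\tau'}$;
\item[(d)] the sets $J_\tau$ are disjoint, at most $\eps_nN$ of them are empty, and at least $\theta N$ of them have two elements.
\end{itemize}

\medskip\noindent\emph{Step 1: on $\mathcal B$, the set $\cC$ usually carries a certificate.}
By Markov's inequality, (a) fails for $W=\cC$ with probability at most $C/K$.

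For (d), note that the real boundary matrix of $\cC$ has rank at least $|\cC|-\eps_nN$ with high probability. A nonzero minor of maximal size matches all but $\eps_nN$ simplices of $\cC$ to distinct facets of their own. Put the facet matched to $\tau$ into $J_\tau$. On $\mathcal B$, at least $(d+1)(\theta-\eps_n)N$ unmatched faces lie in a matched simplex. Assign each of them to one such simplex. A simplex receives at most $d$ faces, so for large $n$ at least $\theta N$ simplices receive one. Add one received face to $J_\tau$ for each of these.

We next choose the labels. The set $\cC$ depends on $\F$ only through its characteristic. In positive characteristic, let $(\ell_\tau)$ be a uniformly random $d$-cycle of $X$ over $\F_q$. In characteristic zero, take a basis $(z^j)$ of the integer cycles and independent uniform elements $\vartheta_j$ of $\R/\Z$. Let $z_\tau\in[0,1)$ represent $\sum_j\vartheta_jz^j_\tau$, and put $\ell_\tau=\lfloor qz_\tau\rfloor$. In both cases (b) holds. Moreover, $\ell_\tau$ and $\ell_{\tau'}$ are independent and uniform whenever the coordinates $\tau$ and $\tau'$ are linearly independent functionals on the cycle space. For distinct $\tau,\tau'\in\cC$ this is so unless
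\begin{equation}\label{e:pivot}
\chi_\tau(X+\tau')=1\quad\text{and}\quad\chi_\tau(X-\tau')=0.
\end{equation}

Let $\zeta$ be the probability of \eqref{e:pivot} when $|\tau\cap\tau'|=d-1$. Then $\cov(\chi_\tau,\1\{\tau'\in X\})=p(1-p)\zeta$. For fixed $\tau$ there are at least $\binom{n-d-1}2$ such $\tau'$, so Bessel's inequality gives $\binom{n-d-1}2p(1-p)\zeta^2\le1$. Thus $\zeta\to0$. The event \eqref{e:pivot} is independent of the presence of $\tau$ and $\tau'$. In expectation, $X$ has at most $Cn^{d+1}$ pairs with $|\tau\cap\tau'|=d-1$, and $O(n^d)$ pairs with a larger intersection. So the count in (c) has mean at most $(C/q+o(1))n^{d+1}$. Altogether,
\begin{equation}\label{e:first}
\P(\mathcal B)\le\frac CK+\frac C{\sqrt q}+o(1)+\sum_{\text{certificates}}p^{|W|}.
\end{equation}
It remains to show that, for fixed $K$ and all sufficiently large fixed $q$, the last sum tends to zero. Below, $C_K$ depends on $d$ and $K$ but not on $q$.

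\medskip\noindent\emph{Step 2: profiles and their regularization.}
The \emph{profile} $\Pi$ of a certificate records, for each face $\sg$, whether $\sg\in\bigcup_\tau J_\tau$, and the list of labels of the simplices of $W$ containing $\sg$. The list follows the lexicographic order of those simplices, except that if $\sg\in J_\tau$, then $\ell_\tau$ is placed last and called \emph{forced}. All other entries are \emph{free}. The profile does not record the simplices themselves.

Identify faces with increasing $d$-tuples, and extend functions of faces by zero to $[n]^d$. Write $\mathbf E$ for uniform averages over tuples. For $\ell\in\G$, let $e_\ell(\sg)$ be the indicator that $\ell$ occurs in the list of $\sg$. A \emph{cylinder set} is an intersection $A_1\cap\dots\cap A_d\subset[n]^d$ in which membership of $A_i$ does not depend on the $i$th coordinate.

We use the weak regularity argument of Frieze and Kannan \cite{FK}. There is a partition $\cP$ of $[n]^d$, generated by at most $q^{2d+7}$ cylinder sets, such that
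\begin{equation}\label{e:reg}
\bigl|\mathbf E[(e_\ell-\mathbf E[e_\ell\mid\cP])\,\phi\,\1_A]\bigr|\le q^{-d-3}
\end{equation}
for all $\ell$, all cylinder sets $A$, and all $\cP$-measurable $\phi$ with $|\phi|\le1$. Indeed, start from the trivial partition and refine by $A$ whenever \eqref{e:reg} fails. Each refinement raises $\sum_\ell\mathbf E(\mathbf E[e_\ell\mid\cP])^2$ by at least $q^{-2d-6}$, and this sum is at most $q$. Fix such a partition for each profile, and put
\[
\nu_\ell=\mathbf E[e_\ell\mid\cP]+\frac1q,\qquad \Psi(\Pi)=\prod_\sg\ \prod_{\text{free entries $\ell$ at }\sg}\nu_\ell(\sg).
\]
We claim that, summing over the profiles of certificates,
\begin{equation}\label{e:profiles}
\sum_\Pi\Psi(\Pi)\le e^{C_KN+o(N)}.
\end{equation}

There are at most $2^{dn^{d-1}}$ cylinder sets. On a given cell, $\nu_\ell$ has at most $n^d+1$ possible values. So there are $e^{o(N)}$ possible families $(\nu_\ell)$. By (a), there are at most $2^{(K+1)N}$ degree sequences, and there are at most $2^N$ choices of $\bigcup_\tau J_\tau$. Fix all these data, assuming that they arise from some profile. By (b), the forced entry of a face of degree $j$ has at most $2^j(2j+1)\le6^j$ possible values once the free entries are known. This contributes a factor of at most $6^{KN}$. Finally, $1\le\sum_\ell\nu_\ell\le1+\mathbf E[\deg\mid\cP]$. So summing over the free entries contributes at most
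\[
\prod_\sg\Bigl(\sum_\ell\nu_\ell(\sg)\Bigr)^{\deg\sg}\le\exp\Bigl(\sum_\sg\deg\sg\cdot\mathbf E[\deg\mid\cP](\sg)\Bigr)\le\exp\Bigl(\sum_\sg(\deg\sg)^2\Bigr)\le e^{KN}.
\]
This proves \eqref{e:profiles}.

\medskip\noindent\emph{Step 3: certificates with a given profile.}
Fix $\Pi$, and put $\gamma_0=1/q$, $\gamma_1=1$ and $\gamma_2=\sqrt q$. For a simplex $\tau$, a label $\ell$ and a set $J$ of at most two facets of $\tau$, define
\[
v(\tau,\ell,J)=\gamma_{|J|}\prod_{\sg\in J}e_\ell(\sg)\prod_{\sg\subset\tau,\ \sg\notin J}\frac{e_\ell(\sg)}{\nu_\ell(\sg)}.
\]
By (d), a certificate with profile $\Pi$ satisfies $\prod_{\tau\in W}v(\tau,\ell_\tau,J_\tau)\ge q^{(\theta/2-\eps_n)N}/\Psi(\Pi)$. A certificate is a set of triples $(\tau,\ell,J)$. Summing over all sets of triples gives
\begin{equation}\label{e:given}
\sum_{\text{certificates with profile }\Pi}p^{|W|}\le\Psi(\Pi)\,q^{-(\theta/2-\eps_n)N}\exp\Bigl(p\sum_{\tau,\ell,J}v(\tau,\ell,J)\Bigr).
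\end{equation}

We show that $\sum v\le C_Kn^{d+1}$. For $x=(x_0,\dots,x_d)\in[n]^{d+1}$, let $x^{(i)}$ be $x$ without $x_i$. Regard $J$ as a subset of $\{0,\dots,d\}$. Its contribution to $n^{-d-1}\sum v$ is at most
\[
\gamma_{|J|}\sum_\ell\mathbf E\prod_{i\in J}e_\ell(x^{(i)})\prod_{i\notin J}\frac{e_\ell}{\nu_\ell}(x^{(i)}).
\]
Replace the factors $e_\ell/\nu_\ell$ one at a time by $\mathbf E[e_\ell\mid\cP]/\nu_\ell\le1$. When treating the $i$th factor, fix $x_i$. Each of the other $d$ factors then takes values in $[0,q]$, and they ignore the $d$ different coordinates of $x^{(i)}$, one each. So their product is $q^d$ times an average of indicators of cylinder sets. By \eqref{e:reg} with $\phi=1/(q\nu_\ell)$, each replacement changes the average by at most $q^{d+1}q^{-d-3}=q^{-2}$. The contribution of $J$ is therefore at most
\[
d+1+\gamma_{|J|}\sum_\ell\mathbf E\prod_{i\in J}e_\ell(x^{(i)}).
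\]
The last term equals $1$ if $J$ is empty. It is at most $K$ if $|J|=1$, by (a). If $|J|=2$, each $(x,\ell)$ with a nonzero product is determined by a pair counted in (c) and one facet of each of its two simplices. So in this case the term is at most $(d+1)^2$. This proves $\sum v\le C_Kn^{d+1}$.

Since $pn^{d+1}\le CN$, the bounds \eqref{e:profiles} and \eqref{e:given} give
\[
\sum_{\text{certificates}}p^{|W|}\le\exp\Bigl(\bigl(C_K-\tfrac\theta2\log q+o(1)\bigr)N\Bigr),
\]
which tends to zero for large $q$. Letting $n$, then $q$, then $K$ tend to infinity in \eqref{e:first} proves $\P(\mathcal B)\to0$. \qed

\end{document}
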